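\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Proposition}{Proposition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\allowdisplaybreaks

\begin{document}

\title{Polynomial-Time Recovery of Sparse Signals\\ Beyond the Sharp RIP Threshold for $\ell_1$ Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the restricted isometry conditions under which all $k$-sparse signals can be recovered in polynomial time. Cai and Zhang proved that $\delta_{tk}^A<\sqrt{(t-1)/t}$ is sufficient for $t\ge 4/3$, and that $\ell_1$ minimization can do no better. We show that for every $t>4/3$ a different deterministic polynomial-time decoder succeeds under an explicit, strictly weaker condition. The decoder is based on a semidefinite relaxation, and its analysis uses random sparsification with a Gaussian perturbation.

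In particular, $\delta_{2k}^A<1/\sqrt2\approx0.7071$ is relaxed to $\delta_{2k}^A\le0.7207$. For $4/3<t\le1.44$ any fixed bound below $t/(4-t)$ suffices, and this is optimal among all decoders, efficient or not. The same conditions give stable recovery of approximately sparse signals from noisy measurements. The admissible restricted condition number is raised by $1/3$ for all $t\ge2$. Raising it by more than $1$, with stability, would give an efficient algorithm for a negatively spiked sparse PCA problem with a nearly linear number of samples.
\end{abstract}

\section{Introduction}

A basic question in compressed sensing is which measurement matrices allow every sparse signal to be reconstructed by an efficient algorithm. The data are
\begin{equation}\label{eq:model}
y=A\beta+z,
\end{equation}
where $A\in\RR^{n\times p}$ is known, $z$ is noise, and the unknown $\beta\in\RR^p$ is $k$-sparse (has at most $k$ nonzero entries) or nearly so. The standard decoder minimizes the $\ell_1$ norm among the vectors that fit the data. The standard hypothesis is the restricted isometry property (RIP) of Cand\`es and Tao \cite{CT}. Throughout, $\|\cdot\|$ is the Euclidean norm.

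\begin{Definition}
For $1\le s\le p$, the restricted isometry constant $\delta_s^A$ is the least $\delta\ge0$ with
$(1-\delta)\|v\|^2\le\|Av\|^2\le(1+\delta)\|v\|^2$ for every $\lceil s\rceil$-sparse $v$.
\end{Definition}

Sufficient conditions for $\ell_1$ minimization include $\delta_{2k}<\sqrt2-1$ \cite{Candes}, $\delta_{2k}<4/\sqrt{41}$ \cite{AS} and $\delta_k<1/3$ \cite{CZ13}. Cai and Zhang \cite[Theorem 1.1]{CZ} obtained
\begin{equation}\label{eq:CZ}
\delta_{tk}^A<\sqrt{(t-1)/t},\qquad t\ge4/3,
\end{equation}
and showed that it is sharp for that decoder. Zhang and Li \cite{ZL18} proved their conjecture that the sharp bound for $t<4/3$ is $t/(4-t)$. Recently R.~Y.~Zhang \cite{RYZ} found the same thresholds for the Lasso and its sparsity-restricted version. Global minimizers of the $\ell_q$ quasi-norm, $q<1$, tolerate larger constants \cite{WLZ,ZL19}, but computing them is NP-hard in general \cite{GJY}. Davies and Gribonval \cite{DG} showed that iteratively reweighted $\ell_1$ schemes for this purpose can still fail with $\delta_{2k}$ arbitrarily close to $1/\sqrt2$.

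It is convenient to use the restricted condition number $(1+\delta)/(1-\delta)$. Condition \eqref{eq:CZ} says that this number is smaller than
\[
K=K(t)=\bigl(\sqrt t+\sqrt{t-1}\bigr)^2 .
\]
The thresholding method of Axiotis and Sviridenko \cite{AxS} also handles condition numbers of order $t$. For the related problem of sparse least squares, Lin, Mirrokni and Woodruff \cite{LMW} showed under a small-set expansion hypothesis that the exponent of $t$ cannot be improved. To our knowledge, \eqref{eq:CZ} is the weakest condition on $\delta^A_{tk}$, $t\ge 4/3$, under which any polynomial-time decoder is known to succeed. It is natural to ask whether it marks the limit of efficient recovery.

We show that it does not, for any $t>4/3$. The proof of \eqref{eq:CZ} writes a vector as a convex combination of sparse vectors. We use a random form of that idea, in the manner of Maurey's empirical method \cite{Pisier}, in which each coordinate has its own sampling probability. Here and below $0/0=0$.

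\begin{Lemma}[Random Sparse Representation]\label{lm:sample}
Let $s\ge2$ be an integer, and suppose that
\begin{equation}\label{eq:norm}
\|v\|^2\le\|Av\|^2\le\kappa\|v\|^2\quad\text{for all $s$-sparse }v .
\end{equation}
Let $a_i\in[1,\kappa]$ be the squared norm of the $i$th column of $A$. Let $q\in[0,1]^p$ and $f\in\RR^p$, with $f_i=0$ whenever $q_i=0$. Put
\[
V_i=f_i^2/q_i-f_i^2,\qquad Q=\sum_iq_i,\qquad \eta=\frac{\kappa-1}{s}\bigl((Q-s)_++\sqrt Q+1\bigr).
\]
Then
\[
\|f\|^2-\sum_i(a_i-1)V_i-\eta\sum_i\frac{f_i^2}{q_i}
\ \le\ \|Af\|^2\ \le\
\kappa\|f\|^2+\sum_i(\kappa-a_i)V_i+\eta\sum_i\frac{f_i^2}{q_i}.
\]
\end{Lemma}

The gain over \eqref{eq:CZ} comes from a dichotomy. A semidefinite relaxation either supplies a direction that improves the current estimate, or supplies a Gaussian vector with weakly correlated coordinates that $A$ almost annihilates. In the second case we let the probabilities in Lemma \ref{lm:sample} depend on that vector. Part of the sampling variance is then invisible to $A$, and the resulting inequality forces the current estimate to be accurate.

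To state the main result, define
\begin{equation}\label{eq:threshold}
\kappa^\sharp(t)=\begin{cases}
\min\bigl\{K(t)+\frac1{10},\ \frac{2}{2-t}\bigr\},&4/3<t<2,\\[3pt]
K(t)+\frac13,&t\ge2,
\end{cases}
\qquad\quad
\delta^\sharp(t)=\frac{\kappa^\sharp(t)-1}{\kappa^\sharp(t)+1}.
\end{equation}

\begin{Theorem}\label{th:main}
Fix $t>4/3$ and $0\le\delta<\delta^\sharp(t)$. There is a deterministic polynomial-time algorithm which, given $k$ and rational $A$ and $y$, returns $\beta$ whenever $\delta^A_{tk}\le\delta$ and $y=A\beta$ with $\beta$ $k$-sparse.
\end{Theorem}

The condition number $2/(2-t)$ corresponds to $\delta=t/(4-t)$. Since $t^3-(t-1)(4-t)^2=(3t-4)^2$, we have $\delta^\sharp(t)>\sqrt{(t-1)/t}$ for all $t>4/3$. Some rounded values follow. In the last row the unstarred entries are unconditional (Theorem \ref{th:sharp}), and the starred entries depend on the hardness assumption discussed in Section \ref{sec:disc}.
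\begin{center}
\begin{tabular}{l|cccc}
$t$&1.44&1.5&2&3\\\hline
sharp bound for $\ell_1$ minimization \cite{CZ}&0.5528&0.5774&0.7071&0.8165\\
$\delta^\sharp(t)$&0.5625&0.5861&0.7207&0.8219\\
upper limit for efficient stable decoders&0.5625&0.6000&0.7445$^*$&0.8319$^*$
\end{tabular}
\end{center}

Section \ref{sec:cs} treats noise and optimality. Section \ref{sec:dec} constructs the decoder, and Section \ref{sec:disc} asks how much further an efficient decoder could go. All proofs are collected in Section \ref{sec:proofs}.

\section{Compressed Sensing}\label{sec:cs}

Theorem \ref{th:main} is the noiseless, exactly sparse case of the following result. As in \cite{CZ}, $v_{\max(k)}$ keeps the $k$ entries of $v$ of largest magnitude, and $v_{-\max(k)}=v-v_{\max(k)}$.

\begin{Theorem}\label{th:noisy}
Fix $t>4/3$ and $0\le\delta<\delta^\sharp(t)$. There are a constant $C=C(t,\delta)$ and a deterministic polynomial-time algorithm with the following property. Given $k$ and rational $A,y$ with $\delta^A_{tk}\le\delta$, it returns $\hat\beta$ such that, for all $\beta$ and $z$ satisfying \eqref{eq:model},
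\[
\|\hat\beta-\beta\|\le C\Bigl(\|z\|+\frac{\|\beta_{-\max(k)}\|_1}{\sqrt k}\Bigr).
\]
\end{Theorem}

\begin{Remark}{\rm
The algorithm does not need to know the noise level. Its running time is polynomial in the bit length of the input, uniformly in $k$. The degree of the polynomial depends on $t$ and $\delta$ and is very large, so the decoder is not a practical substitute for $\ell_1$ minimization.}
\end{Remark}

On an interval of orders to the right of $4/3$, the new condition is the best possible.

\begin{Theorem}\label{th:sharp}
For $4/3<t\le1.44$ we have $\delta^\sharp(t)=t/(4-t)$. Conversely, if $4/3<t<2$ and $tk$ is an integer, there is a matrix with $\delta_{tk}^A\le t/(4-t)$ that maps two distinct $k$-sparse vectors to the same point.
\end{Theorem}

Thus the RIP thresholds for identifiability and for polynomial-time recovery coincide on this interval, and both lie strictly above the threshold for $\ell_1$ minimization. The matrix in the converse is the one in \cite[Proposition 4.2]{CZ}.

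\section{The Semidefinite Decoder}\label{sec:dec}

Several ingredients of the construction are borrowed. The constraint $m_i^2\le\pi_iX_{ii}$ below is the perspective relaxation of sparsity; see \cite{DCL}. Minimizing the norm of a pseudo-moment comes from list-decodable regression \cite{KKK,RY}. The potential argument is that of weak regularity \cite{FK}. Rounding weakly correlated solutions under a cardinality constraint appears in \cite{RT}, and rounding through a bounded function of a Gaussian vector appears in \cite{FL}.

\paragraph{Normalization.} We use two sets of constants:
\[
\text{Case I }(3\le K\le5.8):\ (c,\gamma,r_0)=(\tfrac1{10},\,0.3,\,0.9);\qquad
\text{Case II }(K>5.8):\ (c,\gamma,r_0)=(\tfrac13,\,0.72,\,0.74).
\]
Since $K(2)>5.8$, the inequality $\frac{1+\delta}{1-\delta}<\min\{K+c,\,2/(2-t)_+\}$ remains true when $t$ is replaced by a slightly smaller rational $t'>4/3$, and $\delta$ by a slightly larger rational number. Put $k'=\lfloor tk/t'\rfloor\ge k$, so that $\delta^A_{t'k'}\le\delta$. The decoder works with $t'$ and $k'$. We drop the primes until the last paragraph of the proof of Theorem \ref{th:noisy}.

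Choose a rational $\kappa$ with
\begin{equation}\label{eq:kappa}
\frac{1+\delta}{1-\delta}<\kappa<\min\Bigl\{K+c,\ \frac2{(2-t)_+}\Bigr\},
\end{equation}
and divide $A$, $y$ and $z$ by $\sqrt{1-\delta}$. Then \eqref{eq:norm} holds with $s=\lceil tk\rceil$, and every $a_i<\kappa$. The algorithm uses only $G=A^TA$, $A^Ty$ and $\|y\|^2$, which remain rational. Write
\[
d=t-1,\qquad \Lambda=\kappa-1,\qquad \alpha_0=\sqrt{\gamma r_0}/K .
\]
Let $\eps$ be the reciprocal of a large perfect square that depends only on $t$ and $\kappa$.

\paragraph{The relaxation.} A \emph{state} is a pair $(x,w)\in\RR^p\times\RR^p$, thought of as an estimate of $\beta$ and of the indicator of its support. For a state and a number $\tau>0$, consider the following convex program. Its variables are $m\in\RR^p$, $\pi\in[0,1]^p$ and a symmetric matrix $X$. We write $Y=X-mx^T-xm^T+xx^T$, and $\circ$ is the entrywise product.
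\begin{equation}\label{eq:sdp}
\begin{aligned}
\text{minimize}\quad&\|Y\|_F^2+\|\pi-w\|^2/k\\
\text{subject to}\quad&X\succeq mm^T,\qquad m_i^2\le\pi_iX_{ii}\ \ (1\le i\le p),\qquad \textstyle\sum_i\pi_i\le k+1,\\
&(\kappa I-G)\circ X\succeq0,\qquad \langle G,X\rangle-2\langle y,Am\rangle+\|y\|^2\le\eps^2,\qquad \tr Y\le\tau .
\end{aligned}
\end{equation}
A \emph{solution} is a feasible rational point whose value is within $\eps^4$ of the minimum. We look for one by running the ellipsoid method for a polynomial number of steps, and discard $\tau$ if no feasible point is found.

\paragraph{Test vectors.} For $0\le\omega<1/d$ put $q=d\omega$ and $r=(K-1)\omega/2$. Define $\lambda$ and $\alpha\ge 0$ by
\begin{equation}\label{eq:param}
\begin{aligned}
&\lambda=\frac{K-1+r}{2K},\qquad K^2\alpha^2=\begin{cases}\gamma r,&r\le1,\\0.9\gamma,&r>1,\end{cases}&&\text{if }q\le3/5,\\
&\lambda=\frac{\omega}{\omega+(1-q)/(d+q)}&&\text{if }q>3/5 .
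\end{aligned}
\end{equation}
Given a solution of \eqref{eq:sdp}, let
\[
\Sigma=X-mm^T+\frac{\sqrt\eps}{k}\diag(\pi),\qquad \sigma_i^2=\Sigma_{ii}.
\]
Call the index $i$ \emph{heavy} if $\sigma_i^2>1/(\sqrt\eps\,k)$. Call it \emph{full} if it is heavy or $\pi_i\ge1/t$. For full $i$ put $q_i=1$ and $\mu_i=U_i=0$.

For every other $i$, let $\omega_i=\pi_i/(1-\pi_i)<1/d$ and let $q_i,\lambda_i,\alpha_i$ be the corresponding parameters. Call $i$ \emph{low} if $q_i\le3/5$ and \emph{high} otherwise. Set
\[
b_i=\frac{|m_i|}{\sqrt{\omega_i}},\qquad \mu_i=(1-\lambda_i)m_i,\qquad
U_i=\begin{cases}
b_i^2\bigl(\lambda_i^2(1-q_i)/d-\alpha_i^2\bigr),&i\text{ low},\\
(\lambda_i^2m_i^2+\alpha_0^2\sigma_i^2)(1/q_i-1),&i\text{ high}.
\end{cases}
\]
The \emph{signal tests} are $\mu$ and the columns of $Y$. The \emph{support tests} are $\pi-w$, $(q_i)_i$ and $((a_i-1)U_i)_i$. All their entries can be computed exactly in the fixed number field $\mathbb Q(K)$.

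\paragraph{The search.} Given $x^0$, grow a tree of states of depth $4/\eps^2$ with root $(x^0,0)$. At a state $(x,w)$, solve \eqref{eq:sdp} for each $\tau\in\{\eps,2\eps,\dots,3\}$. For each point found, create the children
\[
\Bigl(x\pm\eps\frac u{\|u\|},\,w\Bigr)\ \text{ for signal tests }u\ne0,\qquad
\Bigl(x,\,w\pm\eps\sqrt k\frac u{\|u\|}\Bigr)\ \text{ for support tests }u\ne0 .
\]
Round each child to a rational point within distance $\eps^2/12$ in the norm $(\|x\|^2+\|w\|^2/k)^{1/2}$. The depth is constant and each state has $O(p/\eps)$ children, so the tree is built in polynomial time.

\begin{Proposition}\label{pr:list}
Suppose that $k\ge1/\eps$, that $\beta$ is $k$-sparse, that $\|y-A\beta\|\le\eps/2$ and that $\|x^0-\beta\|\le1$. Then the tree contains a state $(x,w)$ with $\|x-\beta\|\le\chi(\eps)$. Here $\chi$ depends only on $t$ and $\kappa$, and $\chi(\eps)\to0$ as $\eps\to0$.
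\end{Proposition}

\paragraph{The decoder.} If $k<1/\eps$, return the best least squares fit over all sets of $k$ columns. Otherwise let $c_0=(1-\Lambda(2-t)_+/t)^{1/2}$, which is positive by \eqref{eq:kappa}. Start from $x^0=0$ and repeat the following steps.
\begin{enumerate}
\item Let $R=\|y-Ax^0\|$. If $R=0$, return $x^0$. Otherwise rescale $y$ and $x^0$ by a power of two so that $c_0/4\le R\le c_0/2$.
\item Grow the tree. For each state $(x,w)$, fit $y$ by least squares on the columns indexed by the $k$ entries of $x$ of largest magnitude.
\item If the best fit has residual at most $R/2$, make it the new $x^0$. Otherwise return $x^0$.
\end{enumerate}
The output is reported in the original scale.

\section{Discussion}\label{sec:disc}

For $t\ge2$ all $k$-sparse signals are identifiable as soon as $\delta_{tk}^A<1$, so only computation can limit further progress. The next result indicates that an additive constant is the most one can gain in the condition number.

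\begin{Proposition}\label{pr:hard}
Let $t\ge4/3$ and $(1+\delta)/(1-\delta)>K(t)+1$. Suppose that a decoder satisfies $\|\hat\beta-\beta\|\le C\|z\|$ whenever $\delta^A_{tk}\le\delta$ and $\beta$ is $k$-sparse. Then there are constants $\theta\in(0,1)$ and $C'$ with the following property. Let $tk\le p$ be an integer, and let $T\subset\{1,\dots,p\}$ be an unknown set of size $k$. Given $n\ge C'k\log(ep/k)$ independent samples from
\[
N\bigl(0,\ I-\theta\,\one_T\one_T^T/k\bigr),
\]
one call to the decoder yields a set $\hat T$ with $|\hat T\triangle T|\le k/10$, with probability at least $1-2e^{-k}$.
\end{Proposition}

This is sparse PCA with a negative spike. Kelner, Koehler, Meka and Rohatgi \cite{KKMR} and Buhai, Ding and Tiegel \cite{BDT} gave evidence that efficient algorithms need roughly $k^2$ samples for such problems. The idea of reducing them to sparse regression is theirs. Their spikes have random signs and ours is nonnegative. We expect the same hardness when $k\ll\sqrt p$, but this is an assumption and we do not prove it.

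Under that assumption, the threshold for efficient stable recovery lies between $K+1/3$ and $K+1$ for every $t\ge2$. We have not determined its exact value for $t>1.44$, and the constants in \eqref{eq:threshold} were chosen so that Lemma \ref{lm:scalar} can be checked by hand. Our argument works coordinate by coordinate, and it does not improve the low-rank matrix part of \cite[Theorem 1.1]{CZ}.

\section{Proofs}\label{sec:proofs}

We begin with Lemma \ref{lm:sample} and a scalar inequality. We then prove Proposition \ref{pr:list} and deduce the theorems.

\pf{Lemma \ref{lm:sample}}
Write $\Lambda=\kappa-1$. We first show that a vector $v$ with at most $N$ nonzero entries satisfies
\begin{equation}\label{eq:extend}
\Bigl(1-\Lambda\frac{(N-s)_+}{s}\Bigr)\|v\|^2\le\|Av\|^2\le\Bigl(\kappa+\Lambda\frac{(N-s)_+}{s}\Bigr)\|v\|^2 .
\end{equation}
This is a restatement of \cite[Lemma 5.1]{CZ}; we include a proof. Assume that $N>s$ and that $v$ is supported in $\{1,\dots,N\}$. Let $S$ be a uniformly random $s$-subset of this set. Expanding the squares gives
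\[
\|Av\|^2=\frac{N^2}{s^2}\,\EE\|Av_S\|^2-\frac{N-s}{s(N-1)}\sum_{i<j\le N}\|A(v_ie_i-v_je_j)\|^2 .
\]
Now \eqref{eq:extend} follows from \eqref{eq:norm}, since $\EE\|v_S\|^2=\frac sN\|v\|^2$ and $\sum_{i<j}(v_i^2+v_j^2)=(N-1)\|v\|^2$.

Next let $B_i$ be independent Bernoulli variables with means $q_i$. Put $v_i=B_if_i/q_i$ and $N=\sum_iB_i$. Then
\[
\EE\|v\|^2=\|f\|^2+\sum_iV_i,\qquad \EE\|Av\|^2=\|Af\|^2+\sum_ia_iV_i .
\]
Because $N-B_i$ is independent of $B_i$ and $N$ has variance at most $Q$,
\[
\EE\bigl[(N-s)_+v_i^2\bigr]\le\frac{f_i^2}{q_i}\bigl(1+\EE(N-s)_+\bigr)\le\frac{f_i^2}{q_i}\bigl(1+(Q-s)_++\sqrt Q\bigr).
\]
Taking expectations in \eqref{eq:extend} proves the lemma. \quad$\square$

\medskip
The numerical constants enter only through the next lemma. Let $\rho=2\sinh(1/2)-1<0.0422$.

\begin{Lemma}\label{lm:scalar}
Let $1\le\kappa\le K+c$ and $0<\omega<1/d$. With the parameters \eqref{eq:param}, put
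\[
M_1=(1-\lambda)^2\omega+\lambda^2\frac{1-q}{d+q},\qquad M_2=(1-\lambda)^2\frac{1+\omega}{t}.
\]
{\rm(a)} If $q\le3/5$, then
\begin{equation}\label{eq:amp}
\alpha^2\le0.3\,\lambda^2\omega\min\{1,(1/q-1)^2\},\qquad \kappa(1+\omega)\alpha_0^2\le1/2,
\end{equation}
and
\[
F:=\Lambda\max\Bigl\{M_1-\frac{\alpha^2}{1+\omega},\,M_2\Bigr\}-\alpha^2+\kappa(1+\omega)\Bigl((\alpha-\alpha_0)^2+\frac{\rho\alpha^2}{t\omega}\Bigr)\le1-\frac1{1000K}.
\]
{\rm(b)} If $q>3/5$, then $M_2\le M_1$ and
\[
\Lambda M_1+\alpha_0^2\Bigl(\frac{\Lambda(1/q-1)}{1+\omega}-1\Bigr)\le0.99 .
\]
\end{Lemma}

\pf{Lemma \ref{lm:scalar}}
The left sides are nondecreasing in $\kappa$, so we take $\kappa=K+c$. We use throughout that
\[
t=\frac{(K+1)^2}{4K},\qquad d=\frac{(K-1)^2}{4K},\qquad \omega=\frac{2r}{K-1}\le r,\qquad q=\frac{(K-1)r}{2K}.
\]

\emph{Part (a).} Here $r\le9/5$. Hence $\kappa(1+\omega)\alpha_0^2\le1.06\cdot2.8\,\gamma r_0/K<1/2$.
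If $q\le1/2$, then $\lambda\ge(K-1)/(2K)$ gives
\[
0.3\lambda^2\omega\ge0.15(K-1)r/K^2\ge\gamma r/K^2\ge\alpha^2 .
\]
If $1/2<q\le3/5$, then $r>1$, $\lambda>1/2$ and $\omega(1/q-1)^2=(1-q)^2/(dq)\ge4/(15d)$. So $K^2$ times the first bound in \eqref{eq:amp} is at least $0.08K^3/(K-1)^2$. This is at least $0.54$ in Case I and $0.67$ in Case II, and therefore exceeds $0.9\gamma$. This proves \eqref{eq:amp}.

To bound $F$ we use the following constants. Each is checked at the smallest $K$ of its case.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cc}
&Case I&Case II\\\hline
$c'\ge c/(K-1)$&0.05&0.07\\
$\nu\ge2(K-1)/(K(K+1))$&$1/3$&0.244\\
$B\ge\kappa\gamma/(Kr_0)$&0.35&1.03\\
$H\le(1+c')\bigl(1-1/(K(K+1))\bigr)$&0.96&1.04\\
$L\ge c+c'+2\rho\gamma$&0.176&0.465
\end{tabular}
\end{center}
Let $P=K\kappa(1+\omega)(\alpha-\alpha_0)^2$ and $P'=K\kappa\rho\alpha^2(1+\omega)/(t\omega)$. Then $F\le\max\{F_1,F_2\}$, where
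\[
F_1=\Lambda M_1-\Bigl(1+\frac\Lambda{1+\omega}\Bigr)\alpha^2+\frac{P+P'}K,\qquad F_2=\Lambda M_2+\frac{P+P'}K .
\]
We have $K^2\alpha^2\le\gamma\min\{r,1\}$ and
\[
\frac{1+\omega}{t\omega}=\frac{2K(K-1+2r)}{(K+1)^2r}\le\frac{2K}{(K+1)\min\{r,1\}},
\]
so $P'\le2\rho\gamma$. For $r\le1$, the inequality $1+\omega\le1+r\le(\sqrt r+\sqrt{r_0})^2/r_0$ gives
\[
P\le B(r-r_0)^2 .
\]
For $r>1$ we have $P=0$ in Case I. In Case II, $\omega\le3/(5d)<0.61$, and so
\[
P\le1.058\cdot1.61\cdot0.72\,(\sqrt{0.9}-\sqrt{0.74})^2<0.01 .
\]

Consider $F_1$. Substituting in $M_1=\omega(1-2\lambda)+\lambda^2(1+d\omega^2)/(d(1+\omega))$ gives
\[
(K-1)M_1=\frac{2r(1-r)}K+\frac{(K-1+r)^2(K+r^2)}{K^2(K-1+2r)}=1-\frac EK,\qquad
E=(1-r)^2\Bigl(1-\frac{r^2}{K(K-1+2r)}\Bigr).
\]
The second equality is the identity $(K-1+r)^2(K+r^2)-r^2(1-r)^2=K(K-1+2r)(K-1+r^2)$. The last factor of $E$ is at least $1-1/(K(K+1))$ for $r\le1$, and at least $3/4$ for $r\le9/5$. Since $0\le E\le1$,
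\[
K(1-\Lambda M_1)=E-c-\frac c{K-1}(1-E)\ge(1+c')E-c-c' .
\]
Moreover,
\[
\frac1K\Bigl(1+\frac\Lambda{1+\omega}\Bigr)\ge1-\frac{2(K-1)r}{K(K-1+2r)}\ge1-\nu\max\{1,r\}.
\]
In both cases $\gamma(1-\nu)\ge2H(1-r_0)$ and $H\ge B$. For $r\le1$ we therefore get
\begin{align*}
K(1-F_1)&\ge H(1-r)^2+2H(1-r_0)r-B(r-r_0)^2-L\\
&=(H-B)(r-r_0)^2+H(1-r_0^2)-L\ \ge\ 0.005 .
\end{align*}
For $r>1$ we get
\begin{align*}
K(1-F_1)&\ge\tfrac34(r-1)^2+0.9\gamma(1-\nu r)-P-L\\
&\ge0.9\gamma(1-\nu)-\tfrac13(0.9\gamma\nu)^2-P-L\ \ge\ 0.001 .
\end{align*}

Now consider $F_2$. Write
\[
KM_2=\Bigl(1-\frac r{K+1}\Bigr)^2\Bigl(1+\frac{2r}{K-1}\Bigr)=1+\Delta .
\]
For $0\le u\le1$ and $v\ge2u$ one has $(1-u)^2(1+v)\le1+v-2u$. Hence $\Delta\le4r/(K^2-1)$. The AM--GM inequality gives $(K+1-r)^2(K-1+2r)\le(K+\frac13)^3$, and hence also $\Delta\le\frac4{3(K^2-1)}$. Thus
\[
K(1-F_2)=1-c-\Lambda\Delta-P-P',\qquad \Lambda\Delta\le\frac{4(1+c')}{K+1}\min\{r,\tfrac13\}.
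\]
In Case I, $\Lambda\Delta+P+P'\le0.35+0.29+0.03=0.67$, while $1-c=0.9$. In Case II, $\Lambda\Delta\le0.63\min\{r,\frac13\}$. By convexity on $[0,\frac13]$ and on $[\frac13,1]$,
\[
0.63\min\{r,\tfrac13\}+1.03(r-0.74)^2\le0.57\qquad(0\le r\le1),
\]
and $\Lambda\Delta+P\le0.22$ for $r>1$. So $\Lambda\Delta+P+P'\le0.64$, while $1-c=2/3$. In both cases $K(1-F_2)\ge0.02$, which completes part (a).

\emph{Part (b).} Here $\lambda\ge1/2$ and $d+q\le t$, so
\[
M_1-M_2=(1-q)\Bigl(\frac{\lambda^2}{d+q}-\frac{(1-\lambda)^2}t\Bigr)\ge0 .
\]
The choice of $\lambda$ gives
\[
\frac1{M_1}=\frac1\omega+\frac{d+q}{1-q}=\frac d{q(1-q)}+\frac q{1-q}\ge\frac{25d}6+\frac32 .
\]
From $K=4d+2-1/K$ we obtain $\Lambda\le4d+4/3$ and $4d\le K-5/3$. Hence $\Lambda M_1\le0.96$, and $\Lambda/(1+\omega)=\Lambda d/(d+q)\le4d\le K-5/3$. Since $1/q-1\le2/3$, the remaining term is at most
\[
\gamma r_0\,\frac{2K/3-19/9}{K^2}\le\frac{\gamma r_0}{19}<0.03 .\qquad\square
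\]

\pf{Proposition \ref{pr:list}}
Implied constants depend only on $t$ and $\kappa$. The symbol $o(1)$ denotes a quantity that tends to zero with $\eps$, uniformly in all other data. Let $T$ be the support of $\beta$, and let
\[
\Phi(x,w)=\|\beta-x\|^2+\|\one_T-w\|^2/k .
\]

\emph{Step 1: some state passes all its tests.}
At the root $\Phi\le2$. At any state with $\Phi\le2$, consider a grid value $\tau$ with $\eps\le\tau-\|\beta-x\|^2\le2\eps$. The point $(m,X,\pi)=(\beta,\beta\beta^T,\one_T)$ is then feasible for \eqref{eq:sdp}. In particular,
\[
u^T\bigl((\kappa I-G)\circ\beta\beta^T\bigr)u=\kappa\|u\circ\beta\|^2-\|A(u\circ\beta)\|^2\ge0\quad\text{for all }u .
\]
Add a small multiple of $I$ to $X$, and then move $\pi$ into $(0,1)^p$ by a much smaller amount. Because $a_i<\kappa$, every constraint becomes strict, and the margins can be taken to be at least $2^{-\ell}$ with $\ell$ polynomial in the input length. So the feasible set is convex and bounded, contains a ball whose radius has polynomial bit length, and has a polynomial-time separation oracle. The ellipsoid method \cite{GLS} therefore finds a solution in polynomial time.

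Say that the state \emph{passes} if, for this solution,
\begin{equation}\label{eq:pass}
|\langle u,\beta-x\rangle|\le\eps\|u\|\ \text{ for signal tests }u,\qquad
|\langle u,\one_T-w\rangle|\le\eps\sqrt k\,\|u\|\ \text{ for support tests }u .
\end{equation}
If it does not pass, one of its children lowers $\Phi$ by at least $\eps^2$ before rounding, and by at least $\eps^2/2$ after rounding. Since $\Phi\ge0$, the tree contains a state with $\Phi\le2$ that passes. Fix this state and its solution.

\emph{Step 2: consequences of passing.}
Put $e=\beta-x$, $Z=(Y,(\pi-w)/\sqrt k)$ and $Z_\beta=(ee^T,(\one_T-w)/\sqrt k)$. Both pairs lie in the image of the feasible set under an affine map. Let $Z_*$ be the point of least norm in this convex image, so that $\langle Z_*,Z'\rangle\ge\|Z_*\|^2$ for every $Z'$ in it. As $\|Z\|^2\le\|Z_*\|^2+\eps^4$, we get $\|Z-Z_*\|\le\eps^2$, and hence
\[
\|Z\|^2\le\langle Z,Z_\beta\rangle+O(\eps^2).
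\]
Applying \eqref{eq:pass} to the columns of $Y$ gives $\|Ye\|\le\eps\|Y\|_F$. Together with the test $\pi-w$, this gives $\langle Z,Z_\beta\rangle\le2\eps\|Z\|$. Therefore $\|Z\|=O(\eps)$.

The matrix $Y$ is the sum of the positive semidefinite matrices $X-mm^T$ and $(m-x)(m-x)^T$, so each has Frobenius norm $O(\eps)$. In particular $\|m-x\|=o(1)$. It thus suffices to prove that
\[
h=\beta-m
\]
has norm $o(1)$. For now we know that $\|h\|=O(1)$.

Let $g\sim N(0,\Sigma)$. The residual constraint in \eqref{eq:sdp} reads $\|y-Am\|^2+\langle G,X-mm^T\rangle\le\eps^2$. Using also the trace constraint and $k\ge1/\eps$, we obtain
\begin{equation}\label{eq:facts}
\|\Sigma\|_F=O(\eps),\qquad \tr\Sigma\le\|h\|^2+o(1),\qquad \|Ah\|=o(1),\qquad \EE\|Ag\|^2=o(1).
\end{equation}
The constraint $(\kappa I-G)\circ X\succeq0$ and the bounds $a_i\le\kappa$ give
\begin{equation}\label{eq:hadamard}
\EE\|A(u\circ g)\|^2\le\kappa\sum_iu_i^2(m_i^2+\sigma_i^2)\quad\text{for all }u\in\RR^p .
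\end{equation}
For $i$ not full, the constraint $m_i^2\le\pi_iX_{ii}$ gives
\begin{equation}\label{eq:persp}
b_i\le\sigma_i,\qquad m_i^2=\omega_ib_i^2\le\sigma_i^2/d .
\end{equation}
Consequently $\|\mu\|=O(1)$. By \eqref{eq:amp} and \eqref{eq:persp}, $0\le U_i=O(\sigma_i^2)$. Since $U_i=0$ for heavy $i$, it follows that $\sum_iU_i^2=O(1/(\sqrt\eps\,k))$.

There are $O(\sqrt\eps\,k)$ heavy indices. Every other index satisfies $q_i\le t\pi_i$ and $(1-\pi_i)q_i\le d\pi_i$. In particular $\sum_iq_i^2=O(k)$. Using $\|m-x\|=o(1)$ and $\|\pi-w\|=O(\eps\sqrt k)$, the three remaining tests in \eqref{eq:pass} now yield
\begin{equation}\label{eq:calib}
\begin{gathered}
\langle\mu,h\rangle=o(1),\qquad \sum_{i\notin T}q_i=\sum_i(1-\pi_i)q_i+O(\eps k)\le(d+o(1))k,\\
\sum_{i\notin T}(a_i-1)U_i=\sum_i(a_i-1)(1-\pi_i)U_i+O(\eps^{3/4}).
\end{gathered}
\end{equation}

\emph{Step 3: the Gaussian perturbation.}
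Let $\psi(u)=\sqrt2\exp(1/4)\sin(u/\sqrt2)$. Then $\psi^2<10/3$, and a standard normal variable $u$ satisfies
\[
\EE\psi(u)=0,\qquad \EE\,u\psi(u)=1,\qquad \EE\psi(u)^2=1+\rho .
\]
Define a centered random vector $\xi$, and numbers $D_i$, by
\[
\xi_i=\alpha_ib_i\,\psi(g_i/\sigma_i),\quad D_i=\alpha_ib_i/\sigma_i\quad(i\text{ low}),\qquad\quad
\xi_i=\alpha_0g_i,\quad D_i=\alpha_0\quad(\text{otherwise}).
\]
Let $\zeta=\xi-D\circ g$. It is supported on the low indices, where $\EE\zeta_i^2=\rho\alpha_i^2b_i^2$. Each $\zeta_i$ is a centered function of $g_i$ with $\EE\zeta_ig_i=0$. Since $g$ is Gaussian, $\EE\zeta_ig_j=0$ for all $j$. Hence
\[
\EE\|A\xi\|^2=\EE\|A(D\circ g)\|^2+\EE\|A\zeta\|^2 .
\]
For the first term, write $D\circ g=(D-\alpha_0\one)\circ g+\alpha_0g$ and use \eqref{eq:facts} and \eqref{eq:hadamard}. For the second, use the upper bound of Lemma \ref{lm:sample}, with probability $t\pi_i$ for $i$ not full and $0$ for full $i$. These probabilities sum to at most $t(k+1)$, so $\eta=o(1)$. We obtain
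\begin{equation}\label{eq:xi}
\EE\|A\xi\|^2\le\sum_{i\text{ low}}\kappa\Bigl((D_i-\alpha_0)^2(m_i^2+\sigma_i^2)+\frac{\rho\alpha_i^2b_i^2}{t\pi_i}\Bigr)+o(1).
\end{equation}
The errors are $o(1)$ because the sum is $O(1)$, by \eqref{eq:persp} and $\alpha_i^2=O(\pi_i)$.

Next put $W_i=\mu_i^2/(t\pi_i)-\mu_i^2=O(\sigma_i^2)$. The same probabilities, applied to $\mu$, give
\begin{equation}\label{eq:mu}
\|A\mu\|^2\le\kappa\|\mu\|^2+\sum_i(\kappa-a_i)W_i+o(1).
\end{equation}
In particular $\|A\mu\|=O(1)$.

\emph{Step 4: the lower bound.}
Conditionally on $g$, we apply the lower bound of Lemma \ref{lm:sample} to
\[
f=h+\mu-\xi,\qquad
\tilde q_i=\begin{cases}
1,&i\in T,\\
q_i\bigl(1+\xi_i/(\lambda_im_i)\bigr),&i\notin T,\ i\text{ low},\\
q_i,&\text{otherwise}.
\end{cases}
\]
For low $i$ with $m_i\neq0$, \eqref{eq:amp} and $\psi^2<10/3$ give $|\xi_i|\le\lambda_i|m_i|\min\{1,1/q_i-1\}$. For low $i$ with $m_i=0$ we have $\xi_i=0$. Thus $\tilde q_i\in[0,1]$. If $i\notin T$ is not full, then $f_i=-(\lambda_im_i+\xi_i)$, and this vanishes whenever $\tilde q_i=0$. So the lemma applies.

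The variances $V_i$ vanish when $i\in T$ or $i$ is full. For high $i\notin T$ we have $\EE V_i=U_i$. For low $i\notin T$,
\[
\EE V_i=\EE\Bigl[\frac{\lambda_im_i(\lambda_im_i+\xi_i)}{q_i}-(\lambda_im_i+\xi_i)^2\Bigr]
=\lambda_i^2b_i^2\,\frac{1-q_i}d-\EE\xi_i^2\le U_i .
\]

We next show that the error term of the lemma is negligible. Let $Q=\sum_i\tilde q_i$. By \eqref{eq:calib}, $\EE Q\le(t+o(1))k$. Let $\Gamma_{ij}=\Sigma_{ij}/(\sigma_i\sigma_j)$. When $\sigma_i\sigma_j>0$,
\[
\Bigl|\EE\sin\frac{g_i}{\sqrt2\,\sigma_i}\sin\frac{g_j}{\sqrt2\,\sigma_j}\Bigr|=\exp(-\tfrac12)\,\bigl|\sinh(\Gamma_{ij}/2)\bigr|\le|\Gamma_{ij}| .
\]
The difference $Q-\EE Q$ is a linear combination of these sines, with coefficients of size at most $t\pi_i$. The definition of $\Sigma$ gives $\pi_i\le k\sigma_i^2/\sqrt\eps$. By the Cauchy--Schwarz inequality and \eqref{eq:facts},
\[
\operatorname{Var}Q\le t^2\sum_{i,j}\pi_i\pi_j|\Gamma_{ij}|
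\le t^2(k+1)\Bigl(\sum_{i,j}\pi_i\pi_j\Gamma_{ij}^2\Bigr)^{1/2}
\le t^2(k+1)\frac{k\|\Sigma\|_F}{\sqrt\eps}=O(\sqrt\eps\,k^2).
\]
Hence $\EE\eta^2=o(1)$.

For low $i\notin T$ we have $f_i^2/\tilde q_i\le2m_i^2/q_i\le2\sigma_i^2/d$, and for all other $i$ we have $\tilde q_i\ge3/5$. So $\sum_if_i^2/\tilde q_i=O(1+\|g\|^2)$. This has bounded second moment, as $\EE\|g\|^4\le3(\tr\Sigma)^2$. By Cauchy--Schwarz, $\EE[\eta\sum_if_i^2/\tilde q_i]=o(1)$.

Taking expectations in the lemma now gives
\[
\|h+\mu\|^2+\EE\|\xi\|^2\le\|A(h+\mu)\|^2+\EE\|A\xi\|^2+\sum_{i\notin T}(a_i-1)U_i+o(1).
\]
Insert \eqref{eq:facts}, \eqref{eq:calib}, \eqref{eq:xi} and \eqref{eq:mu}, and note that
\[
(a_i-1)(1-\pi_i)U_i+(\kappa-a_i)W_i\le\Lambda\max\{(1-\pi_i)U_i,\,W_i\}.
\]
The result is $\|h\|^2\le\sum_iC_i+o(1)$, where
\[
C_i=\Lambda\bigl(\mu_i^2+\max\{(1-\pi_i)U_i,\,W_i\}\bigr)-\EE\xi_i^2
+1_{\{i\text{ low}\}}\,\kappa\Bigl((D_i-\alpha_0)^2(m_i^2+\sigma_i^2)+\frac{\rho\alpha_i^2b_i^2}{t\pi_i}\Bigr).
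\]

\emph{Step 5: contraction.}
We claim that $C_i\le(1-\frac1{1000K})\sigma_i^2$ for all $i$. For full $i$ this is clear, because $C_i=-\alpha_0^2\sigma_i^2$. For the other indices we drop the subscript, and use $1-\pi=1/(1+\omega)$ and $\mu^2+W=b^2M_2$.

For a high index,
\[
\mu^2+(1-\pi)U=b^2M_1+\alpha_0^2\sigma^2\,\frac{1/q-1}{1+\omega}.
\]
Since $b\le\sigma$, Lemma \ref{lm:scalar}(b) gives $C\le0.99\sigma^2$.

For a low index, $\mu^2+(1-\pi)U=b^2\bigl(M_1-\alpha^2/(1+\omega)\bigr)$ and $\EE\xi^2\ge\alpha^2b^2$. By \eqref{eq:persp},
\[
(D-\alpha_0)^2(m^2+\sigma^2)\le(1+\omega)(\alpha b-\alpha_0\sigma)^2
\le(1+\omega)\bigl((\alpha-\alpha_0)^2b^2+\alpha_0^2(\sigma^2-b^2)\bigr).
\]
So \eqref{eq:amp} gives $C\le Fb^2+\frac12(\sigma^2-b^2)$, where the first term is absent if $\omega=0$. Lemma \ref{lm:scalar}(a) completes the proof of the claim.

Summing over $i$ and using \eqref{eq:facts} once more,
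\[
\|h\|^2\le\Bigl(1-\frac1{1000K}\Bigr)\tr\Sigma+o(1)\le\Bigl(1-\frac1{1000K}\Bigr)\|h\|^2+o(1).
\]
Hence $\|h\|=o(1)$. \quad$\square$

\pf{Theorems \ref{th:main} and \ref{th:noisy}}
By \eqref{eq:extend},
\begin{equation}\label{eq:2k}
c_0\|v\|\le\|Av\|\le\sqrt{2\kappa}\,\|v\|\quad\text{for all $2k$-sparse }v .
\end{equation}
Choose $\eps$ so small that $2\sqrt{2\kappa}\,\chi(\eps)+\eps\le c_0/8$.

If $k<1/\eps$, the exhaustive search takes polynomial time. Otherwise, in the original scale, every iterate is a least squares fit of $y$ on a set of columns. Its entries and its squared residual are therefore rational numbers whose bit lengths are bounded by a fixed polynomial in the input length. The residual is halved in every round except the last. So there are polynomially many rounds, and each takes polynomial time.

Suppose first that $\beta$ is $k$-sparse. We claim that the output satisfies
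\begin{equation}\label{eq:res}
\|y-A\hat\beta\|\le\|z\|/\eps .
\end{equation}
This is clear for the exhaustive search, and also if the decoder stops with $R=0$. Consider a round with $\|z\|<\eps R$, and rescale $\beta$ and $z$ together with $y$. Then $\|z\|\le\eps/2$, and \eqref{eq:2k} gives $\|x^0-\beta\|\le(R+\|z\|)/c_0\le1$. Proposition \ref{pr:list} provides a state with $\|x-\beta\|\le\chi(\eps)$. Since $x_{\max(k)}$ is a nearest $k$-sparse vector to $x$, we have $\|x_{\max(k)}-\beta\|\le2\chi(\eps)$. The corresponding least squares fit has residual at most
\[
2\sqrt{2\kappa}\,\chi(\eps)+\eps\le c_0/8\le R/2 .
\]
The decoder does not stop in such a round, which proves \eqref{eq:res}. By \eqref{eq:2k}, $\|\hat\beta-\beta\|\le(1+1/\eps)\|z\|/c_0$.

Finally we restore the primes and let $\beta$ be arbitrary. Put $v=\beta_{-\max(k')}$ and $S=\|\beta_{-\max(k)}\|_1$. Then $\|v\|_1\le S$ and
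\[
\|v\|_\infty\le\frac{S}{k'-k+1}\le\frac{S}{(t/t'-1)k},
\]
so $\|v\|=O(S/\sqrt k)$. Splitting $v$ into blocks of $k'$ entries in order of decreasing magnitude gives
\[
\|Av\|\le\sqrt\kappa\,\bigl(\|v\|+\|v\|_1/\sqrt{k'}\bigr)=O(S/\sqrt k).
\]
Applying the sparse case to $y=A\beta_{\max(k')}+(z+Av)$ proves Theorem \ref{th:noisy}. Theorem \ref{th:main} is the case $z=0$, $S=0$. \quad$\square$

\pf{Theorem \ref{th:sharp}}
The function $2/(2-t)-K(t)$ is convex on $[4/3,2)$ and vanishes at $4/3$. At $t=1.44$ it equals $25/7-1.88-2\sqrt{0.6336}<0.0995$. So $\kappa^\sharp(t)=2/(2-t)$ on $(4/3,1.44]$, which is the first assertion.

For the converse, let $p=2k$, $u=\one/\sqrt{2k}$ and $A=\frac2{\sqrt{4-t}}(I-uu^T)$. A $tk$-sparse unit vector $v$ has $\langle u,v\rangle^2\le t/2$. Hence $\|Av\|^2$ lies between $1-\frac t{4-t}$ and $1+\frac t{4-t}$. For any set $T$ of size $k$ we have $A\one_T=A(-\one_{T^c})$. \quad$\square$

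\pf{Proposition \ref{pr:hard}}
Let $s=tk$, $a=(K+1)/2\ge2$ and $\Omega=I-\theta\one_T\one_T^T/k$. Define
\[
J(v)=a\,v^T\Omega v+\frac as\langle\one,v\rangle^2 .
\]
We claim that $\|v\|^2\le J(v)\le(K+1)\|v\|^2$ for all $s$-sparse $v$. The upper bound is immediate.

For the lower bound, suppose that $v$ has $j$ nonzero entries in $T$. Put $v_+=\langle\one_T,v\rangle$ and $v_-=\langle\one_{T^c},v\rangle$. The case $j=0$ is trivial. For $j\ge1$,
\[
J(v)-\|v\|^2\ge\Bigl(\frac{a-1}j-\frac ak\Bigr)v_+^2+\frac{a-1}{s-j}\,v_-^2+\frac as(v_++v_-)^2 .
\]
Since $\frac{t-1}{a-1}+\frac ta=1$, we have $\frac{s-j}{a-1}+\frac sa=k+\frac{k-j}{a-1}\le2k-j$. By Cauchy--Schwarz, the last two terms above add up to at least $v_+^2/(2k-j)$. The claim follows because $\frac{a-2}j\ge\frac{a-2}k$ and $\frac1j+\frac1{2k-j}\ge\frac2k$.

Choose $\eta\in(0,1)$ with $(K+1)\frac{1+\eta}{1-\eta}\le\frac{1+\delta}{1-\delta}$, and let the samples be the rows of a matrix $Z$. The singular values of a standard Gaussian $n\times s$ matrix lie in $\sqrt n\pm(\sqrt s+u)$ with probability at least $1-2e^{-u^2/2}$ \cite[Corollary 5.35]{V}. Take a union bound over supports. If $C'$ is large, then with probability at least $1-2e^{-k}$,
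\[
(1-\eta)v^T\Omega v\le\|Zv\|^2/n\le(1+\eta)v^T\Omega v\quad\text{for all $s$-sparse }v .
\]
Give the decoder the data
\[
A=\sqrt{\frac{a(1-\delta)}{1-\eta}}\begin{pmatrix}Z/\sqrt n\\ \one^T/\sqrt s\end{pmatrix},\qquad
y=\sqrt{\frac{a(1-\delta)}{1-\eta}}\begin{pmatrix}0\\ k/\sqrt s\end{pmatrix}.
\]
On the event above, $\delta_s^A\le\delta$ and $\|y-A\one_T\|^2\le(1-\theta)k$. Therefore $\|\hat\beta-\one_T\|^2\le C^2(1-\theta)k$. The set $\hat T=\{i:\hat\beta_i>1/2\}$ satisfies $|\hat T\triangle T|\le4C^2(1-\theta)k$, which is at most $k/10$ when $\theta$ is close enough to $1$. \quad$\square$

\end{document}
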